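\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\vs}{\vspace{.15in}}
\newcommand{\noin}{\noindent}
\newcommand{\prop}{{\bf Proposition.} }
\newcommand{\lemma}{{\bf Lemma.} }
\newcommand{\cor}{{\bf Corollary.} }
\newcommand{\pf}{{\sl Proof.} }
\newcommand{\eop}{{$\Box$} \vs}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gn}{{\mathfrak n}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gq}{{\mathfrak q}}
\newcommand{\bk}{{\bar k}}
\newcommand{\bR}{{\bar R}}
\newcommand{\bS}{{\bar S}}
\newcommand{\tR}{{\tilde R}}

\begin{document}
\begin{center}
{\bf INVARIANT SUBRINGS AND THE ASCENDING CHAIN CONDITION}\\[4ex]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noin Abstract. {\small Let $R\subset S$ be affine domains and let $F$ be an
endomorphism of $S$ that maps $R$ into itself. A theorem of Kaliman gives
conditions under which invertibility passes from $F$ to $F|_R$ and from $F|_R$
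to $F$. We give a short algebraic proof of this theorem and of its geometric
form. The proof is built on the ascending chain condition for submodules, and it
works over every perfect field.}\\[3ex]

{\bf 1. Introduction.} For two polynomial rings $R\subset S$ in the same number
of variables over a field $k$ of characteristic 0, E. Connell and J. Zweibel
[CZ] showed that an endomorphism $F$ of $S$ with $F(R)\subset R$ is invertible
exactly when $F|_R$ is. S. Kaliman [K1] carried this over to affine domains.
Here some hypothesis is needed, as he shows by taking
$R=k[x,y]\subset S=k[x,x^{-1},y]$ with $F(x)=x$ and $F(y)=xy$. For
${\rm char}\,k=0$ the following is his theorem. \vs

{\bf Theorem A.} {\sl Let $R\subset S$ be affine domains over a perfect field
$k$, and let $F$ be a $k$-algebra endomorphism of $S$ that maps $R$ into itself.

(i) Assume that ${\rm Spec}\,R$ has no selfintersection points\footnote{We take
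this to mean that the normalization morphism is injective on closed points. This
holds when $R$ is integrally closed, and more generally when the normalization
is injective on points with coordinates in the algebraic closure of $k$. An
example in [K1] shows that the condition cannot be dropped.} and that $IS\ne S$
for all ideals $I\subset R$ of height 1. If $F$ is an automorphism of $S$, then
$F|_R$ is an automorphism of $R$.

(ii) Assume that $S$ is algebraic over $R$. If $F|_R$ is an automorphism of $R$,
then $F$ is an automorphism of $S$.} \vs

As in [K1], this is deduced from a sharper geometric statement, which is proved
there for $k={\bf C}$. Call an irreducible closed hypersurface $D\subset Y$
{\sl exceptional} for a morphism $g:Y\to Y$ if the closure of $g(D)$ has
codimension at least 2 in $Y$. \vs

{\bf Theorem B.} {\sl Consider a commutative diagram
\[
\begin{array}{ccc}
X & \stackrel{f}{\longrightarrow} & X\\
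\ \ \downarrow\rho && \ \ \downarrow\rho\\
Y & \stackrel{g}{\longrightarrow} & Y
\end{array}
\eqno(1)
\]
of irreducible affine varieties over a perfect field $k$, with $\rho$ dominant.

(i) If $Y$ has no selfintersection points and $f$ is an automorphism, then
either $g$ is an automorphism or $g$ has an exceptional divisor $D$ with
$\rho^{-1}(D)=\emptyset$.

(ii) If $\dim X=\dim Y$ and $g$ is an automorphism, then $f$ is an
automorphism.} \vs

The proof in [K1], the only one known to us, uses the theorem of Ax and the
Zariski Main Theorem to produce an exceptional divisor that is invariant under
an iterate. It then compares the dimensions of images of jet spaces under high
iterates. On singular varieties this takes most of the paper and involves Artin
approximation and an induction over blowing-ups. None of these tools appears
below. Apart from the basic facts on dimension, normality and completion, we use
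three classical results. \vs

{\bf Theorem.} {\sl (a) {\rm (Noether; [ZS, Ch.~V, Th.~9])} The integral closure
of an affine domain $R$ in a finite extension of its fraction field is a finite
$R$-module.

(b) {\rm (Zariski; [Z], [ZS, Ch.~VIII, \S13])} The local ring at a normal point
of a variety over an algebraically closed field has a completion without zero
divisors.

(c) {\rm (Chevalley; [ZS, Ch.~VIII, Th.~13])} If ideals
$\ga_1\supset\ga_2\supset\cdots$ of a complete Noetherian local ring have zero
intersection, then each power of the maximal ideal contains some $\ga_j$.} \vs

Our method is to apply one remark several times: a surjective semilinear
self-map of a Noetherian module cannot map a submodule onto a proper part of
itself. For (ii) we exhaust $S$ by invariant finite $R$-modules, and the remark
finishes the proof. For (i) we apply it to the module of jets of functions on
$X$, which shows that $R$ and $F(R)$ have the same jets at every point of $X$.
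When $Y$ is normal, this forces $g$ to be unramified along $\rho(X)$, so no
exceptional divisor meets $\rho(X)$.

The outline for (i) is Kaliman's: normalize, prove that $g$ is birational, find
an exceptional divisor, and locate it by means of jets. The use of analytic
irreducibility (b) also goes back to [K1]. Proposition 3.2 plays the part of [K1,
Prop.~2.4]. Results on the existence of exceptional divisors that make no
reference to $X$ are proved in [K2] and [S], but we do not need them. Lemma 2.2
is a standard stabilization argument, and Lemma 4.2 is a case of Zariski's
subspace theorem (see [Ab, \S10]), whose short proof we include. What is new
here, to our knowledge, is the use of Lemma 2.2 in 4.1 and 5.2. \vs

{\bf 2. Invariant submodules.\\ 2.1.} Varieties are regarded as integral schemes
of finite type over $k$. Given diagram (1), we put $S=k[X]$ and $F=f^*$, and we
identify $R=k[Y]$ with a subring of $S$ by means of $\rho^*$. Then
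$F(R)\subset R$ and $F|_R=g^*$. We write $K\subset L$ for the fraction fields of
$R\subset S$, and $d=\dim Y$. Extensions of $F$ to larger rings are again denoted
by $F$. \vs

{\bf 2.2.} \lemma {\sl Let $\alpha$ be an endomorphism of a commutative ring $A$,
let $M$ be a Noetherian $A$-module, and let $\varphi:M\to M$ be a surjective
additive map with $\varphi(au)=\alpha(a)\varphi(u)$ for $a\in A$, $u\in M$. If
$N\subset M$ is a submodule and $\varphi(N)\subset N$, then $\varphi(N)=N$.}

\pf The preimages $N_i=\varphi^{-i}(N)$ form an ascending chain of submodules, so
$N_i=N_{i+1}$ for some $i$. Since $\varphi$ is surjective, $\varphi^{i+1}$ maps
$N_i$ onto $\varphi(N)$ and $N_{i+1}$ onto $N$. \eop

{\bf 3. Finding an exceptional divisor.\\ 3.1.} In Sections 3 and 4 we assume
that $f$ is an automorphism. Thus $F$ is an automorphism of $S$ and of $L$.

\lemma {\sl $F(K)=K$, that is, $g$ is birational.}

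\pf Let $K'$ be the algebraic closure of $K$ in $L$. It is finite over $K$
because $L$ is finitely generated. The fields $F(K)\subset K$ have the same
transcendence degree over $k$, so $K'$ is also the algebraic closure of $F(K)$ in
$L$. Hence $F(K')=K'$. Apply Lemma 2.2 with $A=N=K$, $M=K'$, and with $\alpha$
and $\varphi$ given by $F$. \eop

{\bf 3.2.} \prop {\sl If $Y$ is normal and $g$ has no exceptional divisor, then
$g$ is an automorphism.}

\pf Let $P$ be the set of generic points of irreducible hypersurfaces in $Y$,
that is, of height 1 primes of $R$. By assumption $g(P)\subset P$. For $p\in P$
we have an inclusion $F(R_{g(p)})\subset R_p$ of discrete valuation rings, and by
Lemma 3.1 both have fraction field $K$. A discrete valuation ring is a maximal
proper subring of its fraction field, so
\[
F(R_{g(p)})=R_p. \eqno(2)
\]
In particular $g(p)$ determines $p$, so $g$ is injective on $P$.

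Put $P_1=P\cap\rho(X)$ and $P_0=P\setminus P_1$. The set $P_0$ is finite, since
$\rho(X)$ contains a dense open subset of $Y$. From
$g(\rho(X))=\rho(f(X))=\rho(X)$ we see that $g(P_1)\subset P_1$, and that each
$q\in P_1$ equals $g(p)$ for some $p\in\rho(X)$. The closure of such a $p$ has
dimension at least $d-1$, and $p$ is not the generic point of $Y$, which $g$
fixes. So $p\in P_1$, and $g(P_1)=P_1$. Injectivity now gives
$g(P_0)\subset P_0$, and finiteness gives $g(P_0)=P_0$. Thus $g$ permutes $P$.
As $R$ is normal, $R=\bigcap_{p\in P}R_p$, and (2) yields
\[
F(R)=\bigcap_{p\in P}F(R_{g(p)})=\bigcap_{p\in P}R_p=R. \quad\Box
\]
\vs

{\bf 4. Jets of functions.\\ 4.1.} Let $\bk$ be an algebraic closure of $k$ and
put $\bR=\bk\otimes_kR\subset\bS=\bk\otimes_kS$. These rings need not be domains.
Fix a $\bk$-point $x:\bS\to\bk$ of $X$ with kernel $\gm$. Then $\gn=\gm\cap\bR$
is the maximal ideal of the $\bk$-point $y=\rho(x)$ of $Y$.

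\lemma {\sl $\bR\subset F(\bR)+\gm^j$ for every $j\geq1$.}

\pf In this proof tensor products are taken over $\bk$. Let $\Delta$ be the
kernel of the multiplication $\bS\otimes\bS\to\bS$, and consider
\[
M=(\bS\otimes\bS)/\Delta^j
\]
as an $\bS$-module through the first factor. (This is the module of principal
parts of [G, 16.3].) If $s_1,\ldots,s_m$ generate the algebra $\bS$, then $M$ is
spanned by the monomials of degree less than $j$ in the elements
$1\otimes s_i-s_i\otimes1$. So $M$ is Noetherian.

The automorphism $F\otimes F$ maps $\Delta$ onto itself, and so it induces a
bijection $\varphi$ of $M$ with $\varphi(su)=F(s)\varphi(u)$. Let $N\subset M$ be
the image of $\bS\otimes\bR$. It is a submodule, and $\varphi(N)$ is the image of
$\bS\otimes F(\bR)$, which lies in $N$. By Lemma 2.2 we have $\varphi(N)=N$, that
is,
\[
\bS\otimes\bR\ \subset\ \bS\otimes F(\bR)+\Delta^j .
\]
Now apply the ring homomorphism $x\otimes{\rm id}:\bS\otimes\bS\to\bS$, which
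maps $\Delta$ into $\gm$. \eop

{\bf 4.2.} The next fact does not involve $F$.

\lemma {\sl If $Y$ is normal, then $\bR\cap\gm^j\subset\gn^2$ for some $j$.}

\pf Let $O$ be the completion of $\bR_\gn$. It is flat over $\bR$, hence over
$R$. Since $k$ is perfect, $\bR_\gn$ is normal, so $O$ is a domain by Zariski's
theorem (b). The ring
\[
T=S\otimes_RO=\bS\otimes_{\bR}O
\]
is a finitely generated $O$-algebra, hence Noetherian. By flatness it embeds in
$L\otimes_RO=L\otimes_K(K\otimes_RO)$. As an $O$-module the latter is a direct
sum of copies of $K\otimes_RO$, a localization of the domain $O$. So $T$ is
torsion free over $O$.

The residue maps $\bS\to\bk$ and $O\to\bk$ agree on $\bR$ and define a
homomorphism $T\to\bk$. Let $\gq$ be its kernel. The local ring $T_\gq$ is
nonzero and torsion free over $O$, so $O\to T_\gq$ is injective. By Krull's
intersection theorem the ideals $\ga_j=O\cap\gq^jT_\gq$ have zero intersection.
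By Chevalley's theorem (c), $\ga_j\subset\gn^2O$ for some $j$. Since $\gm$ maps
into $\gq$, every element of $\bR\cap\gm^j$ maps into $\ga_j$, and hence to zero
in $O/\gn^2O=\bR/\gn^2$. \eop

{\bf 4.3.} \prop {\sl If $Y$ is normal, then $g$ is unramified at $y=\rho(x)$. In
particular, $y$ is an isolated point of the fiber $g^{-1}(g(y))\subset Y_\bk$.}

\pf Let $\gn'=\{a\in\bR\,|\,F(a)\in\gn\}$ be the ideal of $g(y)$, and take $j$ as
in Lemma 4.2. By Lemma 4.1 any $r\in\gn$ can be written as $r=F(a)+u$ with
$a\in\bR$ and $u\in\gm^j$. Then $u=r-F(a)\in\bR\cap\gm^j\subset\gn^2$, and
therefore $a\in\gn'$. This proves that $\gn=F(\gn')+\gn^2$. By Nakayama's lemma
$F(\gn')$, which defines the fiber, generates the maximal ideal of $\bR_\gn$.
\eop

\cor {\sl If $Y$ is normal, then $\rho^{-1}(D)=\emptyset$ for every exceptional
divisor $D$ of $g$.}

\pf Otherwise $\rho^{-1}(D)$ has a $\bk$-point $x$, and $y=\rho(x)$ lies on an
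irreducible component $D'$ of $D_\bk$. We have $\dim D'=d-1$, while the closure
of $g(D')$ has dimension at most $d-2$. By the theorem on the dimension of
fibers, $y$ is not isolated in its fiber. This contradicts the Proposition. \eop

{\bf 5. Proofs of Theorems B and A.\\ 5.1.} We begin with Theorem B (i). Suppose
that $f$ is an automorphism and $g$ is not. Let $R^\nu\subset K$ and
$S^\nu\subset L$ be the normalizations of $R$ and $S$, which are finite over them
by (a). Then $R^\nu\subset S^\nu$, $F(S^\nu)=S^\nu$ and $F(R^\nu)\subset R^\nu$.
So we get a diagram of type (1) formed by $X^\nu,Y^\nu,\rho^\nu,f^\nu,g^\nu$, in
which $f^\nu$ is an automorphism. If $g^\nu$ were an automorphism too, Lemma 2.2
with $A=N=R$ and $M=R^\nu$ would give $F(R)=R$, contrary to our assumption. Hence
$g^\nu$ has an exceptional divisor $E$ by Proposition 3.2, and
$(\rho^\nu)^{-1}(E)=\emptyset$ by Corollary 4.3.

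The normalization $\nu:Y^\nu\to Y$ is finite and $\nu\circ g^\nu=g\circ\nu$, so
$D=\nu(E)$ is an exceptional divisor of $g$. Suppose that $\rho^{-1}(D)$ contains
a closed point $x$, and choose $x'\in X^\nu$ over $x$. Then
$\nu(\rho^\nu(x'))=\rho(x)\in\nu(E)$. As $\nu$ is injective on closed points,
$\rho^\nu(x')\in E$, which is impossible. Thus $\rho^{-1}(D)=\emptyset$. \eop

{\bf 5.2.} In Theorem B (ii), $F|_R$ is an automorphism and $[L:K]<\infty$. Every
nonzero $s\in S$ is algebraic over $R$, so it divides a nonzero element of $R$,
and hence $F(s)\ne0$. Thus $F$ is injective and extends to $L$. Since $F(K)=K$,
we have $[F(L):K]=[L:K]$, so $F(L)=L$. Let $\tR$ be the integral closure of $R$
in $L$. Then $F(\tR)=\tR$, and $\tR$ is a finite $R$-module by (a). Consider the
ideal
\[
I=\{r\in R\ |\ \mbox{for each } s\in S \mbox{ there is } e\geq 1
\mbox{ with } r^es\in\tR\}.
\]
It contains a nonzero element: take $c\in R\setminus\{0\}$ such that
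$cs_i\in\tR$ for each of finitely many generators $s_i$ of the algebra $S$.

Suppose that $r\in R$ and $F(r)\in I$. For $s\in S$ we have $F(s)\in S$, so
$F(r^es)=F(r)^eF(s)\in\tR$ for some $e$, and hence $r^es\in\tR$. Thus $r\in I$.
This means that $(F|_R)^{-1}$ maps $I$ into itself. Lemma 2.2 with $A=M=R$ and
$\alpha=\varphi=(F|_R)^{-1}$ gives $F(I)=I$.

For $j\geq1$ put
\[
M_j=\{u\in L\ |\ I^ju\subset\tR\}.
\]
(These are the modules that make up Nagata's ideal transform of $\tR$ with
respect to $I\tR$.) Each $M_j$ is a finite $R$-module, being a submodule of
$c^{-j}\tR$. Also $F(M_j)=M_j$, because $F$ maps each of $L$, $\tR$ and $I$
bijectively onto itself. The submodule $S\cap M_j$ is mapped into itself by $F$,
so $F(S\cap M_j)=S\cap M_j$ by Lemma 2.2. Finally, since $I$ is finitely
generated, every $s\in S$ lies in some $M_j$. Hence $F(S)=S$, and $f$ is an
automorphism. \eop

{\bf 5.3.} To obtain Theorem A, apply Theorem B to $X={\rm Spec}\,S$ and
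$Y={\rm Spec}\,R$. The two parts (ii) then say the same thing. In (i), if $F|_R$
were not an automorphism, we would get a hypersurface $D$ with
$\rho^{-1}(D)=\emptyset$. Its prime ideal would have height 1 in $R$ and would
generate the unit ideal of $S$, which the hypothesis excludes. \eop

\begin{center} REFERENCES \end{center}

\noin [Ab] S. S. Abhyankar, {\em Resolution of singularities of embedded
algebraic surfaces}, Academic Press, New York, 1966.

\noin [CZ] E. Connell, J. Zweibel, {\em Subrings invariant under polynomial
maps}, Houston J. Math. {\bf 20} (1994), 175--185.

\noin [G] A. Grothendieck, {\em \'El\'ements de g\'eom\'etrie alg\'ebrique IV,
quatri\`eme partie}, Publ. Math. IH\'ES {\bf 32} (1967).

\noin [K1] S. Kaliman, {\em Subrings invariant under endomorphisms}, J. Algebra
{\bf 261} (2003), 31--43; arXiv:math/0208078, whose numbering we follow.

\noin [K2] S. Kaliman, {\em On a theorem of Ax}, Proc. Amer. Math. Soc. {\bf 133}
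(2005), 975--977.

\noin [S] S. Sarkar, {\em Proof of Miyanishi's conjecture on endomorphisms of
varieties}, arXiv:2602.16168 (2026).

\noin [Z] O. Zariski, {\em Sur la normalit\'e analytique des vari\'et\'es
normales}, Ann. Inst. Fourier {\bf 2} (1950), 161--164.

\noin [ZS] O. Zariski, P. Samuel, {\em Commutative algebra}, vols. I and II, Van
Nostrand, Princeton, 1958 and 1960.

\end{document}
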